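\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sharp restriction for a surface of finite type]{The sharp restriction estimate for a surface of finite type in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fourier extension operator of the surface $\xi_3=\xi_1^4+\xi_2^4$ maps $L^\infty$ to $L^p(\R^3)$ for every $p>3$. This range is sharp and improves the range $p>3.3$ of Li, Miao and Zheng. We also prove, in $\R^3$, the conjecture of Schwend and Stovall on restriction above rectangles. It determines all $L^r$-$L^p$ estimates for the surfaces $\xi_3=\xi_1^{\beta_1}+\xi_2^{\beta_2}$. The proof combines OpenAI's local smoothing theorem and the Kakeya estimate of Wang and Zahl with a reduction of dimension along planks.
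\end{abstract}

\maketitle

\section{Introduction and main result}

For a compact surface $S\subset\R^3$, the restriction problem asks when the operator $g\mapsto\widehat{g\,d\sigma}$ is bounded from $L^r(S)$ to $L^p(\R^3)$. When $S$ is smooth and positively curved, Stein conjectured that $p>3$ suffices for $r=\infty$. Tao \cite{Tao03} reached $p>10/3$ by the bilinear method, Guth \cite{Guth} reached $p>13/4$ by polynomial partitioning, and Wang and Wu \cite{WW} reached $p>22/7$ by decoupling and incidence estimates. The full range $p>3$ was recently obtained by OpenAI \cite{O1,O2}.

These theorems do not cover surfaces whose curvature vanishes. The basic examples are
\[
F^2_m=\{(\xi_1,\xi_2,\xi_1^m+\xi_2^m):(\xi_1,\xi_2)\in[0,1]^2\},\qquad m>2.
\]
Writing $e(t)=e^{2\pi it}$, we put, for $Q\subset[0,1]^2$,
\[
\mathcal E_Qg(x)=\int_Qg(\xi)\,e\big(x_1\xi_1+x_2\xi_2+x_3(\xi_1^m+\xi_2^m)\big)\,d\xi .
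\]
An $L^\infty$-$L^p$ bound requires $p>3$ and, by scaling at the origin, $p>\frac{m+2}2$; see \cite{BMV,SS}. Buschenhenke, M\"uller and Vargas \cite{BMV} proved that these conditions suffice when $p>10/3$, which settles $m\ge5$. The case $m=4$ is critical, since the two conditions coincide. For this case Li, Miao and Zheng \cite{LMZ} proved the estimate on balls of radius $R$, with a loss $R^\eps$, for $p>3.3$. Our main result is the optimal range.

\begin{theorem}\label{thm:main}
Let $m=4$. For every $p>3$,
\[
\|\mathcal E_{[0,1]^2}g\|_{L^p(\R^3)}\le C_p\|g\|_{L^\infty}.
\]
\end{theorem}

By H\"older's inequality, the local estimate with loss $R^\eps$ then holds at $p=3$ as well.

Theorem \ref{thm:main} follows from an estimate that is uniform over rectangles of any shape. Fix $0<\alpha\le1$ and $\Lambda\ge1$, and let $\Omega$ be an axis-parallel rectangle with sides $\ell_1,\ell_2$. We call $\Phi\in C^2(\Omega)$ \emph{admissible} if
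\begin{equation}\label{eq:adm}
\Lambda^{-1}I\le D^2\Phi\le\Lambda I,\qquad
\|D^2\Phi(\xi)-D^2\Phi(\eta)\|\le\Lambda\Big(\frac{|\xi_1-\eta_1|}{\ell_1}+\frac{|\xi_2-\eta_2|}{\ell_2}\Big)^\alpha .
\end{equation}
We write $E_\Phi f(x,t)=\int_\Omega f(\xi)e(x\cdot\xi+t\Phi(\xi))\,d\xi$. Following Schwend and Stovall \cite{SS}, we call $\Phi$ \emph{elliptic over} $\Omega=(-l_1,l_1)\times(-l_2,l_2)$ if $\Phi=|\xi|^2+h$, where $h$, $\nabla h$ and $D^2h$ vanish at $0$ and
\[
\|(D^2h)(l_1\,\cdot,l_2\,\cdot)\|_{C^N((-1,1)^2)}<\eps_0 .
\]
Here $N$ is a fixed large integer and $\eps_0$ is a fixed small constant. Such a phase is admissible with $\alpha=1$ and an absolute $\Lambda$.

\begin{theorem}\label{thm:rect}
Let $p>3$ and $1\le r\le\infty$.
\begin{enumerate}
\item[(i)] If $p>2r'$ and $\Phi$ is admissible, then
\[
\|E_\Phi f\|_{L^p(\R^3)}\le C(p,r,\alpha,\Lambda)\,\max(\ell_1,\ell_2)^{\frac2{r'}-\frac4p}\|f\|_{L^r(\Omega)}.
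\]
\item[(ii)] If $p=2r'$ and $\Phi$ is elliptic over $\Omega$, then $\|E_\Phi f\|_{L^p(\R^3)}\le C_p\|f\|_{L^r(\Omega)}$.
\end{enumerate}
\end{theorem}

Part (ii) is \cite[Conjecture 1.2]{SS} for surfaces in $\R^3$, where it was proved for $p>10/3$. Together with the conditional results of that paper, it gives a complete answer for the model surfaces.

\begin{corollary}\label{cor:all}
Let $\beta_1\ge\beta_2>1$, and put $J_0=0$, $J_1=\frac1{\beta_1}$, $J_2=\frac1{\beta_1}+\frac1{\beta_2}$. The extension operator of the graph of $\xi_1^{\beta_1}+\xi_2^{\beta_2}$ over $[0,1]^2$ is bounded from $L^r$ to $L^p(\R^3)$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $p>r$, and $p\ge\big(1+(J_n+1-\frac n2)^{-1}\big)r'$ for $n=0,1,2$;
\item[(b)] $p\le r$, and $\frac{J_n+3-n}p<\frac{J_n}{r'}+1-\frac n2$ for $n=0,1,2$;
\item[(c)] $p=r$, and the inequality in {\rm(b)} holds for $n=0,1$ and is an equality for $n=2$.
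\end{enumerate}
For $F^2_4$ this says that $p>3r'$ or $p=3r'\ge r$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} is not a special case of \cite{O1,O2}, whose constants depend on the higher derivatives of the phase. The rescaled dyadic pieces of $F_4^2$ have unbounded third derivatives. One can cut the piece $\xi_1\sim1$, $\xi_2\sim\sigma$ into uniformly smooth parts and add them by decoupling, as in \cite{LMZ}. This gives the factor $\sigma^{2-7/p}$, so a power $\sigma^{-1/3}$ is lost at $p=3$ even with the sharp estimate on each part.

Other degenerate surfaces are treated in \cite{LZ,JW}, and hyperbolic phases above rectangles in \cite{Jin}. Our results rest on the two recent preprints \cite{O3} and \cite{WZ}, whose theorems are stated in Subsection \ref{ss:known}. We do not treat phases that are merely $C^2$, or the affine restriction problem for general convex surfaces.
\end{remark}

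{\bf Outline of the proof of Theorem \ref{thm:main}.}
After a dyadic decomposition it suffices to prove Theorem \ref{thm:rect}(i). Let $u$ have Fourier support within $R^{-1}$ of the graph of $\Phi$. Let $M_\rho(u)$ be the cube of the $L^3$ norm of the $L^2$ averages of $u$ on balls of radius $\rho$. The heart of the proof is the square function estimate $\|u\|_3^3\lesssim_\eps R^\eps M_{R^{1/2}}(u)$. We obtain it by iterating
\[
M_\rho(u)\lesssim_\eps R^\eps\big(M_{K\rho}(u)+K^5M_{L\rho}(u)\big),\qquad 1\ll K\ll L .
\]
To prove this inequality we use the Kakeya estimate to collect the wave packets at scale $\rho$ into dense planks. There are three cases.

If the planks are narrow, each involves only a small cap, on which $\Phi$ is essentially quadratic. If the planks are wide and their orientation changes along the wave packets, they fill out much thicker sets, and this gives the term $K^5M_{L\rho}$. If the orientation does not change, orthogonality along the planks cuts the caps into thin strips. On a strip only one entry of the Hessian matters, so the strip is a piece of a paraboloid $\zeta|\xi|^2$. The number $\zeta$ varies from strip to strip. Local smoothing for the wave equation in $\R^{3+1}$ handles all these paraboloids at once, with $1/\zeta$ playing the role of a third frequency variable.

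Section 2 contains the decomposition and the tools. Theorem \ref{thm:main} and Theorem \ref{thm:rect}(i) are proved in Section 3, and the remaining statements in Section 4.

\medskip
{\bf Notations.} We write $z=(x,t)\in\R^2\times\R$, with dual variables $(\xi,s)$. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\alpha$, $\Lambda$, the exponents and the constants in the hypotheses, but not on $\Omega$, $\Phi$ or any scale. We write $X\lessapprox Y$ if $X\le C_\eps R^\eps Y$ for every $\eps>0$. In statements in which $R$ does not occur, $R^\eps$ is replaced by $\rho^\eps$. For a family $u=(u_j)$ we put $|u|^2=\sum_j|u_j|^2$.

\section{Preliminaries and a dyadic decomposition}

\subsection{A decomposition of $F^2_4$}
The Gaussian curvature of $F_4^2$ is comparable to $\xi_1^2\xi_2^2$. We therefore cut $(0,1]^2$ into the rectangles $\Omega_{\lambda,\sigma}=[\lambda,2\lambda]\times[\sigma,2\sigma]$, with $\lambda,\sigma\le\frac12$ dyadic. Substituting $\xi=(\eta_1/\lambda,\eta_2/\sigma)$ and $\tilde g(\eta)=g(\xi)$ gives
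\begin{equation}\label{eq:rescale}
\|\mathcal E_{\Omega_{\lambda,\sigma}}g\|_p=(\lambda\sigma)^{-1+\frac1p}\|E_\Phi\tilde g\|_p,\qquad
\Phi(\eta)=\lambda^{-4}\eta_1^4+\sigma^{-4}\eta_2^4 .
\end{equation}
This $\Phi$ is admissible on $[\lambda^2,2\lambda^2]\times[\sigma^2,2\sigma^2]$, with $\alpha=1$ and $\Lambda=48$.

Admissibility is preserved by parabolic rescaling, by adding affine functions and by passing to subrectangles. We call an admissible $\Phi$ \emph{normalized} if $\Omega=[0,1]\times[0,\delta]$ with $\delta\le1$, and $\Phi$ and $\nabla\Phi$ vanish at $0$. Such a phase is nearly quadratic at all small scales that are far from $\delta$.

\begin{lemma}\label{lem:taylor}
Let $\Phi$ be normalized and let $q$ be its second order Taylor polynomial at $\xi_0\in\Omega$. Put $\kappa(\sigma)=\sigma^\alpha+\min(\sigma/\delta,\delta/\sigma)^\alpha$. On $\Omega\cap B(\xi_0,\sigma)$ we have
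\[
|\nabla\Phi-\nabla q|\lesssim\kappa(\sigma)\sigma,\qquad|\Phi-q|\lesssim\kappa(\sigma)\sigma^2 .
\]
\end{lemma}

\begin{proof}
If $\sigma\le\delta$, then $D^2\Phi-D^2q=O((\sigma/\delta)^\alpha)$ on this set. If $\sigma>\delta$, integrate $D^2\Phi-D^2q$ first along a horizontal segment from $\xi_0$, where it is $O(\sigma^\alpha)$. Then integrate along a vertical segment of length at most $\delta$, where it is $O(1)$. This proves the first bound, and one more integration gives the second.
\end{proof}

\subsection{Boxes, weights and orthogonality}
A \emph{box} $B$ is the image of $[-1,1]^3$ under an invertible affine map $a_B$. We denote its concentric dilates by $\lambda B$ and its dual box by $B^*$. Fix a Schwartz function $\chi$ with $|\chi|\ge1$ on $[-1,1]^3$ and $\widehat\chi$ supported in $[-1,1]^3$. Put
\[
\chi_B=\chi\circ a_B^{-1},\qquad w_B(z)=(1+|a_B^{-1}z|)^{-100}.
\]
If $B\subset B'$ then $w_B\lesssim w_{B'}$. For $B$ centred at $0$ we put $\omega_B=w_B/|B|$, and we write $\omega_\rho$ when $B=[-\rho,\rho]^3$. For a function or a family $u$ define
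\[
M_\rho(u)=\int_{\R^3}\big(|u|^2*\omega_\rho\big)^{3/2}.
\]
Since $\sum a_i^{3/2}\le(\sum a_i)^{3/2}$ for $a_i\ge0$, we have
\begin{equation}\label{eq:super}
\sum_iM_\rho(u^i)\lesssim M_\rho(u)\qquad\text{whenever}\quad\sum_i|u^i|^2\lesssim|u|^2 .
\end{equation}

\begin{lemma}\label{lem:orth}
{\rm(a)} If $\widehat g$ is supported in a translate of $CB^*$, then $\sup_B|g|^2\lesssim|B|^{-1}\int|g|^2w_B$.

{\rm(b)} Let $V$ be $\R^2$ or a line through $0$ in $\R^2$, regarded also as a subspace of $\R^2\times\{0\}$. Let $\{\psi_k\}$ be a smooth partition of unity on $V$, formed by translating one bump function along a lattice of mesh $1/\ell$. Define $g_k$ by $\widehat{g_k}(\xi,s)=\psi_k(\pi_V\xi)\widehat g(\xi,s)$, where $\pi_V$ is the orthogonal projection. Then
\[
\sum_k|g_k|^2\lesssim|g|^2*\nu,\qquad\int|g|^2w\lesssim\sum_k\int|g_k|^2w .
\]
Here $\nu$ is the measure $\ell^{-\dim V}(1+|y|/\ell)^{-200}dy$ on $V$, and $w\ge0$ is any weight with $w(z+y)\lesssim(1+|y|/\ell)^{100}w(z)$ for $y\in V$.
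\end{lemma}

\begin{proof}
For (a), write $g$ as its convolution with a Schwartz kernel adapted to $B$ and use Cauchy--Schwarz. In (b), the numbers $g_k(z)$ are the Fourier coefficients of the periodization of $y\mapsto g(z-y)\check\psi_0(y)$, so the first bound follows from Parseval's identity. For the second, tile each coset of $V$ by cubes of side $\ell$. For each cube, multiply $g$ by an adapted Schwartz function with Fourier support in $B(0,1/\ell)$ and apply Plancherel's theorem. Then multiply by the value of $w$ at the centre of the cube and sum.
\end{proof}

When $V=\R^2$ and $\ell=\rho$, we call the supports of the $\psi_k$ the \emph{caps at scale $1/\rho$}, and index them by $\tau$ or $\theta$. The lemma gives
\begin{equation}\label{eq:orth}
|g|^2*\omega_{\rho'}\sim\sum_\tau|g_\tau|^2*\omega_{\rho'}\qquad\text{for }\rho'\ge\rho .
\end{equation}

A \emph{$\rho$-tube} with velocity $v$, $|v|\lesssim1$, is a set $T=\{(x,t):t\in I,\ x-tv\in\square\}$. Here $I$ is an interval of length $\rho^2$ and $\square$ is an axis-parallel square of side $\rho$. We say that $T$ lies \emph{over} $I$.

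\subsection{Three known estimates}\label{ss:known}

\begin{theorem}[OpenAI {\cite[Theorem 1.1]{O3}}]\label{thm:LS}
For every $\eps>0$,
\[
\|e^{it\sqrt{-\Delta}}F\|_{L^3(\R^3\times[1,2])}\le C_\eps\|(1-\Delta)^{\eps/2}F\|_{L^3(\R^3)}.
\]
\end{theorem}

\begin{theorem}[Wang--Zahl {\cite[Corollary 1.10]{WZ}}]\label{thm:WZ}
For every $\eps>0$ there is $A$ such that the following holds for small $\delta$. Let $\T$ be a set of essentially distinct $\delta$-neighbourhoods of unit segments in the unit ball of $\R^3$. Suppose that every convex set $V$ contains at most $d|V|/|T|$ of them. If $Y(T)\subset T$ and $\sum|Y(T)|\ge\lambda\sum|T|$, then
\[
\Big|\bigcup_TY(T)\Big|\ge\delta^\eps\lambda^Ad^{-1}\sum_T|T|.
\]
\end{theorem}

\begin{theorem}[Bourgain--Demeter \cite{BD}]\label{thm:BD}
Let $\zeta\sim1$ and $0<\sigma\lesssim1$. Let $\tau$ run over the lattice squares of side $\sigma$ in a bounded set. If $\widehat{g_\tau}$ is supported in $\{\xi\in C\tau,\ |s-\zeta|\xi|^2|\le C\sigma^2\}$, then $\|\sum_\tau g_\tau\|_4^2\lesssim_\eps\sigma^{-\eps}\sum_\tau\|g_\tau\|_4^2$.
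\end{theorem}

We use Theorem \ref{thm:LS} through a standard descent to the Klein--Gordon equation. For $\rho\ge2$ and $\zeta\sim1$, put
\[
\gamma_\zeta=\frac{\rho^2}{2\zeta},\qquad\phi_\zeta(\xi)=\rho^2\Big(\sqrt{\gamma_\zeta^2+|\xi|^2}-\gamma_\zeta\Big).
\]
On bounded sets $\phi_\zeta(\xi)-\zeta|\xi|^2$ is $O(\rho^{-4})$, together with all its derivatives.

\begin{lemma}\label{lem:KG}
Let $\zeta_j\sim1$ and let $f=(f_j)$ be a finite family on $\R^2$ with Fourier supports in $\{|\xi|\le C\}$. For $S\ge\rho^2$,
\[
\int_{|t|\le S}\int_{\R^2}\Big(\sum_j|e(t\phi_{\zeta_j}(D))f_j|^2\Big)^{3/2}dx\,dt\lesssim_\eps S^{1+\eps}\int_{\R^2}|f|^3 .
\]
\end{lemma}

\begin{proof}
Rescale Theorem \ref{thm:LS} and sum over dyadic time intervals. If $\widehat F$ is supported in $B(0,C\rho^2)\subset\R^3$, we get
\[
\int_{|t|\le\rho^2S}\|e(t|D|)F\|_3^3\,dt\lesssim_\eps\rho^2S^{1+\eps}\|F\|_3^3 .
\]
By Khintchine's inequality this also holds for families. We may assume that the $f_j$ are Schwartz functions. Take $F_j(x,y)=f_j(x)e(\gamma_{\zeta_j}y)\varphi(y/Y)$, where $0\ne\widehat\varphi\in C_c^\infty(\R)$. As $Y\to\infty$,
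\[
|e(t|D|)F_j(x,Yy)|\longrightarrow|\varphi(y)|\,\big|e\big(t(\gamma_{\zeta_j}^2+|D|^2)^{1/2}\big)f_j(x)\big| .
\]
Divide the inequality by $Y$, apply Fatou's lemma and replace $t$ by $\rho^2t$.
\end{proof}

The next lemma is the familiar passage from local smoothing to Nikodym maximal estimates; compare \cite{Tao99}.

\begin{lemma}\label{lem:nik}
{\rm(a)} For $\rho$-tubes $T$ over a common interval $I$, numbers $c_T\ge0$ and any $t_0\in I$,
\[
\int_{\R^3}\Big(\sum c_T1_T\Big)^{3/2}\lessapprox\rho^2\int_{\R^2}\Big(\sum c_T1_T(x,t_0)\Big)^{3/2}dx .
\]
{\rm(b)} Let the centred boxes $P_j$ be comparable to cylinders of radius $a$ and length $\rho a$, with arbitrary directions. For $H_j\ge0$,
\[
\Big\|\sum H_j*\omega_{P_j}\Big\|_{3/2}\lessapprox\Big\|\sum H_j\Big\|_{3/2}.
\]
\end{lemma}

\begin{proof}
(a) We may assume that $t_0=0$ and that $\rho$ is large. Let $x_T$ be the centre of the section of $T$ at time $0$, and choose $\xi_T$ with $-\nabla\phi_1(\xi_T)$ equal to the velocity of $T$. Put $f_T=c_T^{1/2}e(\xi_T\cdot x)\varphi((x-x_T)/\rho)$, where $\varphi(0)=1$ and $\widehat\varphi\ge0$ is smooth and supported in a small disc. Then $|e(t\phi_1(D))f_T|^2\gtrsim c_T$ on $T$. Also $\sum|f_T|^2$ is bounded by the convolution of $\sum c_T1_T(\cdot,0)$ with a kernel of mass $O(1)$. Apply Lemma \ref{lem:KG}.

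(b) We have $\omega_P\lesssim\sum_{k\ge0}2^{-k}|2^kP|^{-1}1_{2^kP}$. After splitting into $O(1)$ classes, rotating and dilating, it therefore suffices to treat kernels $|T_j|^{-1}1_{T_j}$, where the $T_j$ are $\rho$-tubes centred at $0$. Write
\[
\sum_jH_j*1_{T_j}=\int\Psi_{t'}\,dt',\qquad\Psi_{t'}=\sum_j\int H_j(y,t')1_{T_j+(y,t')}\,dy .
\]
Part (a), with $t_0=t'$, gives $\int\Psi_{t'}^{3/2}\lessapprox\rho^5\int(\sum_jH_j(y,t'))^{3/2}dy$. Since $\Psi_{t'}$ is supported where $|t-t'|\le\rho^2$, H\"older's inequality gives $\int(\int\Psi_{t'}dt')^{3/2}\lessapprox\rho^6\int(\sum H_j)^{3/2}$. Finally $\rho^6=|T_j|^{3/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Assume Theorem \ref{thm:rect}(i) for the moment. For $p>3$ and $p>2r'$, \eqref{eq:rescale} gives
\[
\|\mathcal E_{\Omega_{\lambda,\sigma}}g\|_p\lesssim(\lambda\sigma)^{-1+\frac1p+\frac2r}\|g\|_\infty .
\]
As $\frac1r$ increases to $1-\frac2p$, the exponent tends to $1-\frac3p>0$. So we can choose $r$ to make it positive, and summing over $\lambda$ and $\sigma$ proves Theorem \ref{thm:main}.

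It remains to prove Theorem \ref{thm:rect}(i). By parabolic rescaling we may assume that $\Phi$ is normalized. The main step is the following estimate.

\begin{proposition}\label{prop:sq}
Let $R\ge2$, and let $u\in L^2(\R^3)$ have Fourier support in the $C/R$-neighbourhood of the graph of $\Phi$. Then
\[
\int|u|^3\lessapprox M_{R^{1/2}}(u).
\]
\end{proposition}

By \eqref{eq:orth}, this implies the reverse square function estimate $\|u\|_3\lessapprox\|(\sum|u_\theta|^2)^{1/2}\|_3$ for the caps at scale $R^{-1/2}$, uniformly over all normalized phases.

Let $K\ge2$ be an integer and let $L\ge K^2$. Call a scale $\rho$ \emph{regular} if $L\le\rho\le R^{1/2}/L$ and $\kappa(L/\rho)\le L^{-4}$, with $\kappa$ as in Lemma \ref{lem:taylor}. We claim that, for regular $\rho$ and uniformly in $K$ and $L$,
\begin{equation}\label{eq:claim}
M_\rho(u)\lessapprox M_{K\rho}(u)+K^5M_{L\rho}(u).
\end{equation}

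\begin{proof}[Proof of Proposition \ref{prop:sq}, assuming \eqref{eq:claim}]
Fix $0<\eps<\frac1{10}$. Take $R$ large, $K=\lceil R^{\eps^2}\rceil$ and $L=R^\eps$. The irregular scales in $[1,R^{1/2}]$ lie in three intervals, near $1$, $1/\delta$ and $R^{1/2}$. The ratio of the endpoints of each is at most $L^{10/\alpha}$.

By Lemma \ref{lem:orth}(a), $\int|u|^3\lesssim M_1(u)$. Starting from $\rho=1$, we increase $\rho$ until it equals $R^{1/2}$. If $\rho$ is regular, \eqref{eq:claim} lets us pass either to $K\rho$ at the cost of a factor $C_\eps R^{\eps^3}$, or to $L\rho$ at the cost of $C_\eps R^{\eps^3}K^5$. There are at most $\eps^{-2}$ such steps, and at most $\eps^{-1}$ are of the second kind. If $\rho$ is irregular, we pass to $\rho'=\min(2L^{10/\alpha}\rho,R^{1/2})$ by the trivial bound $M_\rho\le(\rho'/\rho)^{9/2}M_{\rho'}$. This happens at most three times. The total cost is $C_\eps R^{6\eps+135\eps/\alpha}$, and $\eps$ is arbitrary. For bounded $R$ the trivial bound suffices.
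\end{proof}

We prove \eqref{eq:claim} in Subsections \ref{ss:par}--\ref{ss:step} and deduce Theorem \ref{thm:rect}(i) in Subsection \ref{ss:glob}.

\subsection{A square function estimate for a family of paraboloids}\label{ss:par}

For $\rho\ge2$ and $\zeta\sim1$, let
\[
\mathcal N_\zeta=\{(\xi,s):|\xi|\le C,\ |s-\zeta|\xi|^2|\le C\rho^{-2}\}.
\]

\begin{proposition}\label{prop:par}
Let $u=(u_j)$ be a finite family in $L^2(\R^3)$. Suppose that $\widehat{u_j}$ is supported in a translate of $\mathcal N_{\zeta_j}$, where $\zeta_j\sim1$. Then $\int|u|^3\lessapprox M_\rho(u)$.
\end{proposition}

Reverse square function estimates for cones and elliptic quadrics have been obtained by Temur \cite{Te1,Te2}. We need $\zeta_j$ to vary with $j$, and we give a short proof from Theorems \ref{thm:LS} and \ref{thm:BD}. Its first step is a weighted form of the refined decoupling inequality of \cite{GIOW}, also found by Du and Zhang. For a cap $\theta$ at scale $1/\rho$ with centre $\xi_\theta$, let $T_{\zeta,\theta}$ be the $\rho$-tube centred at $0$ with velocity $-2\zeta\xi_\theta$.

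\begin{lemma}\label{lem:weak}
Let $0\ne g\in L^2$ have Fourier support in $\mathcal N_\zeta$, and put $h=\sum_\theta|g_\theta|^2*\omega_{T_{\zeta,\theta}}$. Then
\[
\int\frac{|g|^4}h\lessapprox\int|g|^2 .
\]
\end{lemma}

\begin{proof}
For a half-open dyadic square $S$ of side $\sigma\ge1/\rho$ and centre $\xi_S$, let $g_S$ and $h_S$ be the parts of the sums $g=\sum g_\theta$ and $h$ with $\xi_\theta\in S$. We omit squares with $h_S=0$. Divide $S$ into dyadic squares $S'$ of side $\sigma'\sim(\sigma/\rho)^{1/2}$, with $1/\rho\le\sigma'\le\sigma$. Tile $\R^3$ by translates $B$ of
\[
B_0=\{|t|\le\rho/\sigma,\ |x+2\zeta t\xi_S|_\infty\le\rho\},
\]
with centres $z_B$. Since $B_0\subset CT_{\zeta,\theta}$ whenever $\xi_\theta\in S$, we have $h_S\sim h_S(z_B)$ on $B$, and $w_Bh_{S'}\lesssim h_{S'}(z_B)$ everywhere. The functions $\chi_Bg_{S'}$ satisfy the hypothesis of Theorem \ref{thm:BD} at scale $\sigma'$. That theorem and Cauchy--Schwarz give
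\[
\int_B|g_S|^4\lessapprox\Big(\sum_{S'}\|\chi_Bg_{S'}\|_4^2\Big)^2\le h_S(z_B)\sum_{S'}\frac{\|\chi_Bg_{S'}\|_4^4}{h_{S'}(z_B)} .
\]
Divide by $h_S(z_B)$ and sum over $B$, using $\sum_B|\chi_B|^4/w_B\lesssim1$. We get
\[
\int\frac{|g_S|^4}{h_S}\lessapprox\sum_{S'}\int\frac{|g_{S'}|^4}{h_{S'}} .
\]
Start with $\sigma=1$ and iterate $n$ times. We reach squares with $\sigma\rho\sim\rho^{2^{-n}}$. For these, $|g_S|^2\lesssim(\sigma\rho)^2h_S$ by Cauchy--Schwarz and Lemma \ref{lem:orth}(a). Also $\sum_S\|g_S\|_2^2\lesssim\|g\|_2^2$. As $n$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:par}]
After modulating each $u_j$, we may assume that $\widehat{u_j}$ is supported in $\mathcal N_{\zeta_j}$. Let $\mathcal B_j$ be the Fourier multiplier with symbol $\beta(\xi)\eta(\rho^2(s-\phi_{\zeta_j}(\xi)))$. Here $\beta$ and $\eta$ are smooth cutoffs with values in $[0,1]$, chosen so that the symbol equals $1$ on $\mathcal N_{\zeta_j}$. Write $\mathcal Bg=(\mathcal B_jg_j)$, so that $\mathcal Bu=u$. We first check that
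\begin{equation}\label{eq:B}
\|\mathcal Bg\|_3\lessapprox\|g\|_3,\qquad M_\rho(\mathcal Bg)\lessapprox M_\rho(g).
\end{equation}
The first bound follows from the formula
\[
\mathcal B_jg_j(\cdot,t)=\int\rho^{-2}\check\eta\big(\rho^{-2}(t-t')\big)\,e\big((t-t')\phi_{\zeta_j}(D)\big)\beta(D)g_j(\cdot,t')\,dt',
\]
by H\"older's inequality in $t'$ and Lemma \ref{lem:KG} with $S=2^k\rho^2$, $k\ge0$. For the second, note that the kernel of $\mathcal B_j$, localized in frequency near $\theta$, is $O(\omega_{T_{\zeta_j,\theta}})$. So \eqref{eq:orth} gives
\[
|\mathcal B_jg_j|^2*\omega_\rho\lesssim\sum_{|\xi_\theta|\lesssim1}\big(|g_{j,\theta}|^2*\omega_\rho\big)*\omega_{T_{\zeta_j,\theta}} .
\]
Now apply Lemma \ref{lem:nik}(b) and then \eqref{eq:orth} again.

Let $h_j$ be the function of Lemma \ref{lem:weak} attached to $u_j$. Since $\omega_T\lesssim\omega_\rho*\omega_T$ for a centred $\rho$-tube $T$, the same argument gives $\int(\sum h_j)^{3/2}\lessapprox M_\rho(u)$. Fix $\eps>0$ and put
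\[
g_j=u_j1_{\{|u_j|^2>\rho^{2\eps}h_j\}},\qquad u'=\mathcal Bg .
\]
Then $u=\mathcal B(u-g)+u'$ and $|u-g|^2\le\rho^{2\eps}\sum h_j$. By \eqref{eq:B} and Lemma \ref{lem:weak},
\[
\|u-u'\|_3\lessapprox\rho^\eps M_\rho(u)^{1/3},\qquad M_\rho(u')\lessapprox M_\rho(u),\qquad\|u'\|_2\lessapprox\rho^{-\eps}\|u\|_2 .
\]
The family $u'$ satisfies the same hypothesis as $u$, with a larger constant $C$. Repeat the construction $\lceil2/\eps\rceil$ times and apply Bernstein's inequality to the last remainder. This gives
\begin{equation}\label{eq:almost}
\int|u|^3\lesssim_\eps\rho^{4\eps}M_\rho(u)+\rho^{-3}\|u\|_2^3 .
\end{equation}
Finally, tile $\R^3$ by cubes $Q$ of side $\rho^2$ and apply \eqref{eq:almost} to each $\chi_Qu$. We have $\sum_QM_\rho(\chi_Qu)\lesssim M_\rho(u)$ by \eqref{eq:super}. Also $\|\chi_Qu\|_2^2\lesssim\int(|u|^2*\omega_\rho)w_Q$, so H\"older's inequality gives $\sum_Q\|\chi_Qu\|_2^3\lesssim\rho^3M_\rho(u)$. Summing over $Q$ completes the proof.
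\end{proof}

\subsection{A Kakeya-type estimate}\label{ss:kak}

Let $1\le\rho\le R^{1/2}$. Let $\{v_\tau\}$ be a bounded family of velocities with $O(1)$ members in any disc of radius $1/\rho$. For each $\tau$, tile $\R^3$ by the $\rho$-tubes with velocity $v_\tau$ whose intervals $I$ and squares $\square$ come from the lattices $\rho^2\mathbb Z$ and $\rho\mathbb Z^2$. We call these \emph{lattice tubes}; each carries its label $\tau$.

An $a\times b$ \emph{plank} is a box
\[
W=\{(x,t):t\in I,\ x-x_W(t)\in\Pi\}.
\]
Here $I$ is a lattice interval, the \emph{axis} $x_W(t)$ is affine with bounded velocity, and $\Pi$ is a centred rectangle with sides $a\le b$ and any orientation. The \emph{direction} of $W$ is that of the side of length $b$.

\begin{lemma}\label{lem:planks}
Let $\T$ be a family of lattice tubes in a ball of radius $O(R)$, with weights $c_T\ge0$, not all zero. Put $\mu(\mathbb S)=\sum_{T\in\mathbb S}c_T|T|$. There exist $d>0$, numbers $b\ge a\ge\rho$, a family $\mathcal W$ of $a\times b$ planks, and disjoint families $\T_W\subset\{T\in\T:T\subset W\}$, whose union $\T'$ has the following properties:
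\begin{enumerate}
\item[(i)] $\mu(\T_W)\sim d|W|$ for every $W\in\mathcal W$;
\item[(ii)] $\mu(\{T\in\T':T\subset V\})\lesssim d|V|$ for every convex set $V$;
\item[(iii)] $\int(\sum_{\T}c_T1_T)^{3/2}\lessapprox d^{1/2}\mu(\T')$.
\end{enumerate}
\end{lemma}

Greedy selections of dense convex sets appear in \cite{WZ} and \cite{O2}. The planks play the role of the wave envelopes of \cite{GWZ}.

\begin{proof}
\emph{Step 1.} Let $\mathbb S$ be a finite family of lattice tubes such that each convex $V$ contains at most $d|V|/|T|$ of them. We show that
\begin{equation}\label{eq:maxl}
\int\Big(\sum_{\mathbb S}1_T\Big)^{3/2}\lessapprox d^{1/2}\,\#\mathbb S\,|T| .
\end{equation}
By bounded overlap, we may assume that the tubes lie over one interval $I$ and in a ball of radius $O(\rho^2)$. We may also assume that $\rho$ is large. Split $\mathbb S$ into $O(1)$ classes. After a dilation, the tubes of each class lie in essentially distinct Euclidean tubes of comparable volume, to which Theorem \ref{thm:WZ} applies with $\delta\sim1/\rho$ and constant $O(d)$. We treat one class.

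Let $X=\{\sum_{\mathbb S}1_{3T}>\rho^\eps d\}$, so that $|X|\lesssim\rho^{-\eps}d^{-1}\#\mathbb S|T|$. Call $T$ \emph{good} at time $t$ if its section at time $t$ is not contained in $X$. Suppose that at each $t\in I$ fewer than half of the tubes are good. Then $\sum|T\cap X|\ge\frac12\sum|T|$, and Theorem \ref{thm:WZ} gives $|X|\gtrsim\rho^{-\eps/2}d^{-1}\#\mathbb S|T|$. This is impossible when $\rho$ is large in terms of $\eps$.

So at some time $t_0$ at least half of the tubes are good. Suppose $(x,t_0)$ lies in a good tube, and let $(y,t_0)$ be a point of that tube outside $X$. Every tube $T'$ through $(x,t_0)$ has $(y,t_0)\in3T'$. Hence the good tubes have multiplicity at most $\rho^\eps d$ at time $t_0$. Lemma \ref{lem:nik}(a) now gives \eqref{eq:maxl} for the good tubes, with an extra factor $\rho^{\eps/2}$. Remove them and repeat. The resulting bounds decrease geometrically, which proves \eqref{eq:maxl}.

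\emph{Step 2.} The convex hull $V$ of a set of lattice tubes over $I$ lies in a plank of volume $O(|V|)$. Indeed, let $V_0$ and $V_1$ be its end sections. Over the middle half of $I$, each section of $V$ contains a translate of $\frac14(V_0+V_1)$. So $|V|\gtrsim\rho^2|V_0+V_1|$. Take the axis of any one of the tubes, and a rectangle $\Pi$ of area $O(|V_0+V_1|)$ that contains $(V_0+V_1)-(V_0+V_1)$. We may take $a$ and $b$ to be dyadic multiples of $\rho$, of size $O(R)$.

\emph{Step 3.} There are $R^{O(1)}$ tubes in $\T$. Those with $c_T\le R^{-C}\max c_T$, for a large $C$, contribute less to (iii) than the heaviest tube. By dyadic pigeonholing we may therefore assume that $c_T\sim1$ for all $T$.

Among subfamilies $\mathbb S$ lying over a common interval, choose one that maximizes $\#\mathbb S|T|/|\operatorname{conv}\mathbb S|$, where $\operatorname{conv}\mathbb S$ is the convex hull of its union. Enclose it in a plank $W$ by Step 2 and call it $\T_W$. Remove it, and repeat until no tube remains. The successive maxima are non-increasing and lie in $[1,R^{O(1)}]$.

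Sort the planks by $a$, by $b$, and by the dyadic size $d$ of the maximum. There are $O(\log^3R)$ classes, and each satisfies (i). Each also satisfies (ii), because all its tubes were still present when its first plank was chosen. By the triangle inequality and \eqref{eq:maxl}, one class satisfies (iii).
\end{proof}

\subsection{Reduction of dimension: proof of the claim \eqref{eq:claim}}\label{ss:step}

Let $\rho$ be regular, and write $u=\sum u_\tau$ with caps at scale $1/\rho$. For each $\tau$ with $u_\tau\ne0$, choose $\xi_\tau\in\Omega$ within $O(1/\rho)$ of $\tau$ and put $v_\tau=-\nabla\Phi(\xi_\tau)$. By \eqref{eq:adm}, $|v_\tau-v_{\tau'}|\sim|\xi_\tau-\xi_{\tau'}|$. We use the lattice tubes with these velocities.

Collect the tubes with label $\tau$ into \emph{groups}
\[
G=\{(x,t):t\in J,\ x-tv_\tau\in\square'\},
\]
where $J$ and $\square'$ come from the lattices $K^2\rho^2\mathbb Z$ and $K^2\rho\mathbb Z^2$. We write $T\in G$ if $T$ is one of the tubes forming $G$. In that case $G$ is a translate of $K^2T$. Put
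\[
u_G=\chi_Gu_\tau,\qquad c_T=|T|^{-1}\int|u_G|^2w_T\quad(T\in G).
\]

Let $q$ be the Taylor polynomial of $\Phi$ at a point of $\Omega$ within $O(L/\rho)$ of $\tau$. By regularity and Lemma \ref{lem:taylor}, $|\Phi-q|\lesssim(K\rho)^{-2}$ and $|\nabla\Phi-\nabla q|\lesssim1/\rho$ at the points of $\Omega$ within $O(1/\rho)$ of $\tau$. Also $R^{-1}\le(K\rho)^{-2}$, and $\widehat{\chi_G}$ is supported where $|\xi|\lesssim(K^2\rho)^{-1}$ and $|s+v_\tau\cdot\xi|\lesssim(K\rho)^{-2}$. It follows that
\begin{equation}\label{eq:supp}
\operatorname{supp}\widehat{u_G}\subset\{|\xi-\xi_\tau|\lesssim1/\rho,\ |s-q(\xi)|\lesssim(K\rho)^{-2}\}.
\end{equation}
In particular this support lies in a translate of $CT^*$. Lemma \ref{lem:orth}(a) gives $|u_\tau|^2\le|u_G|^2\lesssim c_T$ on $T$. By \eqref{eq:orth} and Young's inequality,
\[
M_\rho(u)\lesssim\int\Big(\sum_Tc_T1_T\Big)^{3/2}.
\]

Tile $\R^3$ by cubes of side $R$, and assign each group to a cube containing its centre. Fix one cube. Let $\T$ consist of the tubes of its groups, and let $\mathbf u=(u_G)$ be the corresponding finite family. Apply Lemma \ref{lem:planks} and write $\mu=\mu(\T')$, so that $\sum_{\mathcal W}|W|\sim\mu/d$. It suffices to prove
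\begin{equation}\label{eq:goal}
d^{1/2}\mu\lessapprox M_{K\rho}(\mathbf u)+K^5M_{L\rho}(\mathbf u).
\end{equation}
Indeed, groups have diameter $O(R)$, so the contributions of different cubes overlap boundedly. Since $\sum_G|u_G|^2\lesssim\sum_\tau|u_\tau|^2$, summing \eqref{eq:goal} over the cubes by \eqref{eq:super} and \eqref{eq:orth} gives \eqref{eq:claim}.

We will use the following observation. Suppose that each tube of $\mathbb S\subset\T'$ lies in a box from a family $\mathcal Z$, and put $w=\sup_{Z\in\mathcal Z}w_Z^{1/2}$. Then $w_T\lesssim w_T^{1/2}w$ for $T\in\mathbb S$, while $\sum_{T\in G}w_T^{1/2}\lesssim1$. Hence
\begin{equation}\label{eq:test}
\mu(\mathbb S)\lesssim\sum_G\int|u_G|^2w,\qquad\|w\|_3^3\lesssim\sum_{\mathcal Z}|Z|,
\end{equation}
where $G$ runs over the groups that contain a tube of $\mathbb S$.

\medskip
{\bf (a) Narrow planks: $b\le L\rho$.}
The velocities of two tubes in one plank differ by $O(b/\rho^2)=O(L/\rho)$. Tile the $\xi$-plane by squares $S$ of side $L/\rho$. Assign each $W$ to a square containing $\xi_\tau$ for one tube of $\T_W$. Let $\mu_S$ be the sum of $\mu(\T_W)$ over the planks assigned to $S$, and let $\mathbf u_S$ consist of the $u_G$ with $\xi_\tau\in CS$. By \eqref{eq:test} and H\"older's inequality, $\mu_S\lesssim\|\mathbf u_S\|_3^2(\mu_S/d)^{1/3}$. That is,
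\[
d^{1/2}\mu_S\lesssim\int|\mathbf u_S|^3 .
\]
All members of $\mathbf u_S$ satisfy \eqref{eq:supp} with the same $q$. A linear change of the variable $x$, of bounded distortion, turns the graph of $q$ into a translate of the standard paraboloid. So Proposition \ref{prop:par}, at scale $K\rho$, gives $\int|\mathbf u_S|^3\lessapprox M_{K\rho}(\mathbf u_S)$. Summing over $S$ by \eqref{eq:super} proves \eqref{eq:goal}.

\medskip
From now on $b>L\rho$. Say that $W$ \emph{uses} $G$ if $\T_W$ contains a tube $T\in G$. In that case
\begin{equation}\label{eq:GW}
G\subset2K^2T\subset3K^2W .
\end{equation}
Call $G$ \emph{twisting} if it is used by two planks whose directions make an angle greater than $K^{-2}$. Call $W$ \emph{twisted} if the tubes from twisting groups carry at least half of $\mu(\T_W)$.

\medskip
{\bf (b) At least half of the planks are twisted.}
For two planks over subintervals of the same $J$, put
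\[
\operatorname{dist}(W,W')=\sup_{t\in J}|x_W(t)-x_{W'}(t)|.
\]
For other pairs put $\operatorname{dist}(W,W')=\infty$. By \eqref{eq:GW}, two planks that use the same group are at distance at most $C_1K^2b$, for an absolute constant $C_1\ge1$.

Let $W$ be twisted, and let $T\in\T_W$ belong to a twisting group. Some plank $W'$ uses that group and makes an angle at least $\frac12K^{-2}$ with $W$. By \eqref{eq:GW}, $T\subset W\cap3K^2W'$. The sections of this convex set have area $O(K^4a^2)$. So by Lemma \ref{lem:planks}(ii), a given $W'$ accounts for a mass $O(dK^4a^2\rho^2)$ of such tubes. Since $\mu(\T_W)\sim dab\rho^2$, there are $\gtrsim K^{-4}b/a$ members of $\mathcal W$ within distance $C_1K^2b$ of $W$.

Choose a maximal set of twisted planks at mutual distances greater than $2C_1K^2b$. By the count just made, it has $O(K^4(a/b)\#\mathcal W)$ members. For each member $W$, let
\[
Z=\{(x,t):t\in J,\ |x-x_W(t)|_\infty\le3C_1K^2b\}.
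\]
By maximality, every twisted plank lies in one of these boxes. Moreover
\[
\sum|Z|\lesssim K^4\frac ab\,\#\mathcal W\cdot K^6b^2\rho^2=K^{10}\sum_{\mathcal W}|W|\sim K^{10}\frac\mu d .
\]
Since $b>L\rho$ and $\rho\ge L$, the weight $w=\sup_Zw_Z^{1/2}$ changes by a bounded factor on cubes of side $L\rho$. Hence $w\lesssim w*\omega_{L\rho}$. The twisted planks carry mass $\gtrsim\mu$, so \eqref{eq:test} gives
\[
\mu\lesssim\int\big(|\mathbf u|^2*\omega_{L\rho}\big)w\lesssim M_{L\rho}(\mathbf u)^{2/3}\big(K^{10}\mu/d\big)^{1/3}.
\]
Thus $d^{1/2}\mu\lesssim K^5M_{L\rho}(\mathbf u)$, which proves \eqref{eq:goal}.

\medskip
{\bf (c) Fewer than half of the planks are twisted.}
Let $\mathcal G$ be the set of groups that are used by some plank and are not twisting. Their tubes in $\T'$ carry mass $\gtrsim\mu$. For $G\in\mathcal G$, let $\mathbf e_G\in\R^2$ be a unit vector in the direction of one plank using $G$. Put
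\[
w^G=\sup\{w_W^{1/2}:W\text{ uses }G\}.
\]
If $W$ uses $G$, the vector $K^2\rho\,\mathbf e_G$ has component at most $\rho\le a$ along the short side of $W$. Its component along the long side is at most $K^2\rho\le b$. Therefore
\[
w^G\big(z+(y\mathbf e_G,0)\big)\lesssim\big(1+|y|/(K^2\rho)\big)^{50}w^G(z),\qquad y\in\R .
\]
Decompose $u_G=\sum_ku_{G,k}$ as in Lemma \ref{lem:orth}(b), with $V=\R\mathbf e_G$ and $\ell=K^2\rho$. Let $\mathbf v=(u_{G,k})$, where $G\in\mathcal G$. Apply \eqref{eq:test} to each group separately, and then Lemma \ref{lem:orth}(b). We obtain
\[
\mu\lesssim\sum_{G\in\mathcal G}\int|u_G|^2w^G\lesssim\int|\mathbf v|^2\sup_{W\in\mathcal W}w_W^{1/2}\lesssim\|\mathbf v\|_3^2\,(\mu/d)^{1/3}.
\]
Thus $d^{1/2}\mu\lesssim\int|\mathbf v|^3$.

The function $\widehat{u_{G,k}}$ satisfies \eqref{eq:supp}, and it is supported over a strip
\[
\{\xi_0+\eta:\ |\eta|\lesssim1/\rho,\ |\eta\cdot\mathbf e_G|\lesssim(K^2\rho)^{-1}\}.
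\]
Put $\zeta=\frac12D^2q(\mathbf e_G^\perp,\mathbf e_G^\perp)\sim1$. On this strip,
\[
q(\xi_0+\eta)=q(\xi_0)+\nabla q(\xi_0)\cdot\eta+\zeta|\eta|^2+O\big((K\rho)^{-2}\big).
\]
Completing the square shows that $\widehat{u_{G,k}}$ is supported in a translate of $\mathcal N_\zeta$ at scale $K\rho$. Proposition \ref{prop:par} gives $\int|\mathbf v|^3\lessapprox M_{K\rho}(\mathbf v)$.

Finally, let $P_G$ be a centred $K\rho\times K\rho\times K^2\rho$ box whose long side is parallel to $(\mathbf e_G,0)$. The measure $\nu$ of Lemma \ref{lem:orth}(b) satisfies $\omega_{K\rho}*\nu\lesssim\omega_{K\rho}*\omega_{P_G}$. Hence
\[
\sum_k|u_{G,k}|^2*\omega_{K\rho}\lesssim\big(|u_G|^2*\omega_{K\rho}\big)*\omega_{P_G}.
\]
By Lemma \ref{lem:nik}(b), $M_{K\rho}(\mathbf v)\lessapprox M_{K\rho}(\mathbf u)$. This proves \eqref{eq:goal} in the last case. The claim \eqref{eq:claim} and Proposition \ref{prop:sq} are now established.\qed

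\subsection{From the square function estimate to restriction}\label{ss:glob}

\begin{lemma}\label{lem:local}
For $u$ as in Proposition \ref{prop:sq}, we have $\int|u|^3\lessapprox R^{-2}\|\widehat u\|_\infty\|u\|_2^2$.
\end{lemma}

\begin{proof}
Take $\rho=R^{1/2}$, with the caps and lattice tubes defined at the start of Subsection \ref{ss:step}. For $T$ with label $\tau$, put $c_T=|T|^{-1}\int|u_\tau|^2w_T$. As before, Proposition \ref{prop:sq} gives $\int|u|^3\lessapprox\int(\sum c_T1_T)^{3/2}$. The tubes with label $\tau$ have total mass
\[
O(\|u_\tau\|_2^2)=O(\rho^{-4}\|\widehat u\|_\infty^2).
\]
Assign each tube to a lattice cube of side $R$ containing its centre, and apply Lemma \ref{lem:planks} for each cube. The velocities of the tubes in an $a\times b$ plank lie in a $Ca\rho^{-2}\times Cb\rho^{-2}$ rectangle, so only $O(ab/\rho^2)$ labels occur. Property (i) gives $dab\rho^2\lesssim ab\rho^{-6}\|\widehat u\|_\infty^2$. Hence $d^{1/2}\lesssim R^{-2}\|\widehat u\|_\infty$. Now sum property (iii) over the cubes.
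\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}{\rm(i)}]
We follow Tao's $\eps$-removal argument \cite{Tao99}, and give the details to show that it is uniform in $\Phi$. Write $E=E_\Phi$, and let $|f|\le1_A$ with $A\subset\Omega$. We have
\[
|E1(z)|\lesssim(1+|z|)^{-1/2}.
\]
This follows from van der Corput's second derivative test in $\xi_1$ when $|t|\gtrsim|z|$. Otherwise it follows from the first derivative test in $\xi_1$ or $\xi_2$.

Call a family of at most $N$ cubes of side $R$ \emph{sparse} if their centres are $(NR)^4$-separated. For such a family put $E_Q=\chi_QE$. Plancherel's theorem in $x$ gives $\|E_Q\|_{2\to2}^2\lesssim R$. For $Q\ne Q'$, the decay of $E1$ shows that $E_QE_{Q'}^*$ has Hilbert--Schmidt norm $O(R^3(NR)^{-2})$. By Schur's test, $\sum_Q\|E_Qf\|_2^2\lesssim R\|f\|_2^2$. Also $\|\widehat{E_Qf}\|_\infty\lesssim R$, so Lemma \ref{lem:local} gives
\begin{equation}\label{eq:sparse}
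\sum_Q\int|\chi_QEf|^3\lessapprox|A| .
\end{equation}
As $\chi_QEf$ has Fourier support in a fixed ball, each integral here controls the sum of $\sup|Ef|^3$ over the unit lattice cubes contained in $Q$.

Let $X$ be the set of centres of $N\ge1$ unit lattice cubes on each of which $\sup|Ef|>\lambda$. Fix an integer $k\ge1$. Put
\[
R_0=1,\qquad R_{i+1}=(10NR_i)^5,\qquad n_i(z)=\#(X\cap B(z,R_i)).
\]
Each $z\in X$ has an index $i<k$ with $n_{i+1}(z)\le N^{1/k}n_i(z)$. Among the points with index $i$, choose a maximal subset $Y_i$ with mutual distances greater than $2R_i$, and order it by decreasing $n_i$. Let $y\in Y_i$. The earlier points $y'$ within $R_{i+1}/2$ of $y$ have disjoint balls $B(y',R_i)\subset B(y,R_{i+1})$, so there are at most $N^{1/k}$ of them. By greedy colouring, the cubes of side $6R_i$ centred on $Y_i$ split into $O(N^{1/k})$ sparse families. As $i$ varies, these cubes cover the $N$ unit cubes.

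Since $R_k\le(2N)^{C_k}$ and $k$ is arbitrary, \eqref{eq:sparse} gives $\lambda^3N\lesssim_\eps N^\eps|A|$. Hence, for every $p_0>3$,
\[
|\{|Ef|>\lambda\}|\lesssim_{p_0}(\lambda^{-3}|A|)^{p_0/3}.
\]
Since also $|Ef|\le|A|$, we get $\|Ef\|_p\lesssim|A|^{1-\frac{2p_0}{3p}}$ for $p>p_0$. Taking $p_0$ close to $3$, we obtain $\|Ef\|_p\lesssim|A|^{1/r}$ whenever $p>3$ and $p>2r'$. This range of $r$ is open and $|\Omega|\le1$. So splitting a general $f$ according to the dyadic size of $|f|$ gives $\|Ef\|_p\lesssim\|f\|_r$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The scaling line}

\begin{proof}[Proof of Theorem \ref{thm:rect}{\rm(ii)}]
We use the bilinear argument of Tao, Vargas and Vega \cite{TVV}. Let $\tau,\tau'$ be dyadic squares of side $\sigma$, at distance between $10\sigma$ and $100\sigma$. Put $f_\tau=f1_{\tau\cap\Omega}$ and $E=E_\Phi$. Consider the estimate
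\begin{equation}\label{eq:bil}
\|Ef_\tau\,Ef_{\tau'}\|_{p/2}\lesssim\sigma^{-4\gamma}\|f_\tau\|_r\|f_{\tau'}\|_r,\qquad\gamma=\tfrac2p+\tfrac1r-1 .
\end{equation}
For $r=2$ and $p>10/3$ it holds uniformly over phases that are elliptic over a rectangle. This is the rescaled form of \cite[Lemma 4.1]{SS}, a consequence of Candy's theorem \cite{Candy}. For $r=3$ and $p>3$ it holds by Theorem \ref{thm:rect}(i) and Cauchy--Schwarz.

Fix $3<p<\frac72$. Interpolate between $(r,p)=(2,\frac72)$ and $(3,p_0)$, with $p_0$ close to $3$. This gives \eqref{eq:bil} for the fixed $p$ and some $r$ with $\gamma>0$. In particular $r<p$.

Let $|f|\le1_A$. By a Whitney decomposition, $(Ef)^2$ is a sum of products $Ef_\tau Ef_{\tau'}$ as above, over all dyadic $\sigma$. For fixed $\sigma$, these products have Fourier supports over the squares $\tau+\tau'$, whose doubles overlap boundedly. Interpolating between the triangle inequality and Plancherel's theorem shows that their $L^{p/2}$ norms add in $\ell^{p/2}$. Therefore
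\[
\|Ef\|_p^2\lesssim\sum_\sigma\sigma^{-4\gamma}\Big(\sum_\tau|A\cap\tau|^{p/r}\Big)^{2/p}
\le\sum_\sigma\sigma^{-4\gamma}|A|^{2/p}\min(\sigma^2,|A|)^{\frac2r-\frac2p}.
\]
The exponent of $\sigma$ is $4-12/p>0$ when $\sigma^2\le|A|$, and $-4\gamma<0$ otherwise. So the sum is $O(|A|^{2(1-2/p)})$. This is the restricted type estimate on the line $p=2r'$, for $3<p<\frac72$. On this line $r<p$. The Marcinkiewicz interpolation theorem, with the trivial $L^1\to L^\infty$ bound, gives the strong estimate for all $p>3$.
\end{proof}

The constant does not depend on the rectangle, so the estimate extends to unbounded rectangles by Fatou's lemma.

\begin{proof}[Proof of Corollary \ref{cor:all}]
Theorem \ref{thm:rect}(ii) is \cite[Conjecture 1.2]{SS} for $d=2$; for $d=1$ that statement is the classical theorem of Fefferman and Zygmund. Schwend and Stovall prove that the conjecture implies boundedness under each of the conditions (a), (b), (c) \cite[Theorems 1.5 and 1.7]{SS}. They also prove that the operator is unbounded for all other exponents \cite[Proposition 1.8]{SS}. Their surfaces are the graphs of $|\xi_1|^{\beta_1}+|\xi_2|^{\beta_2}$ over $(-1,1)^2$, which is equivalent by reflection.

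For $\beta_1=\beta_2=4$ we have $J_1=\frac14$ and $J_2=\frac12$. Condition (a) becomes $p>r$, $p\ge3r'$. Condition (b) becomes $3r'<p\le r$, and condition (c) becomes $p=r=4$. Their union is the range stated.
\end{proof}

\end{document}
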